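\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}

\newcommand{\Ci}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\hat h}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{D}[thm]{Definition}

\title[The explicit Manin-Dem'janenko theorem]{A short proof of the explicit Manin-Dem'janenko theorem in elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ci$ be a curve of genus at least $2$ in a power of an elliptic curve $E$. Viada gave an explicit bound for the N\'eron-Tate height of the points of $\Ci$ that lie in algebraic subgroups of small dimension. We prove her theorem, with smaller constants, from an inequality for two rational functions on a curve and one application of Minkowski's first theorem. Neither the Arithmetic B\'ezout Theorem nor any estimate for the degree or height of a translate is needed. In a last section we show that the bound can be made independent of the discriminant of $\mathrm{End}(E)$, which covers the orders of large conductor.
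\end{abstract}
\maketitle

\section{Introduction}

All varieties and points are defined over $\Qb\subset\C$, and curves are irreducible. Let $E$ be an elliptic curve and $N\ge2$ an integer. A curve in $E^N$ is \emph{transverse} if no translate of a proper algebraic subgroup contains it.

By Faltings' theorem \cite{Fal}, a curve of genus at least $2$ has finitely many points over a number field $k$, but the proof gives no bound for their height. The method of Dem'janenko \cite{Dem} and Manin \cite{Man} gives one, in principle, when the curve has more independent morphisms to $E$ than the rank of $E(k)$. After the work of Bombieri, Masser and Zannier in tori \cite{BMZ}, and of Viada in $E^N$ \cite{Via03}, it is natural to forget the field $k$ and to use the following notions.

\begin{D}
The rank of a point $P\in E^N$ is the least dimension of an algebraic subgroup containing $P$. For a curve $\Ci\subset E^N$, let $r_\Ci$ be the least dimension of an algebraic subgroup containing $\Ci$, and $t_\Ci$ the least dimension of a translate of an algebraic subgroup containing $\Ci$.
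\end{D}

Checcoli, Veneziano and Viada \cite{CVV1,CVV2} bounded explicitly the height of the points of rank one when $E$ has no complex multiplication (CM). Viada \cite[Theorem 1.3]{Via} treated all ranks below $\max(r_\Ci-t_\Ci,t_\Ci)$ and included the CM case. For transverse curves, sharper constants are given in \cite{Via2} without CM, and by Veneziano and Viada \cite{VV} in general, for points of rank at most $N-1$.

These proofs share a plan, which is close to that of Habegger \cite{Hab08} in tori. The geometry of numbers produces an auxiliary translate $H+P$ of a subgroup. One estimates the degree and the height of $H+P$, and then applies the Arithmetic B\'ezout Theorem to $\Ci\cap(H+P)$. In this article we show that most of these steps disappear if one works on the curve itself.

We use the normalisations of \cite{Via}. Let $E$ be given by
\[y^2=x^3+Ax+B\]
with $A,B$ algebraic integers. Let $\Delta$ and $j$ be its discriminant and $j$-invariant, let $h_W$ be the absolute logarithmic Weil height, and put
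\[C(E)=\frac{h_W(\Delta)+3h_W(j)}{4}+\frac{h_W(A)+h_W(B)}{2}+4 .\]
Write $\Oo=\mathrm{End}(E)$ and $K=\mathrm{Frac}(\Oo)$. Let $D_K$ be the discriminant of $K$, $f$ the conductor of $\Oo$, and $D=f^2D_K$. Thus $D=1$ if $E$ has no CM. The N\'eron-Tate height $\hh$, the degree $\deg\Ci$, the normalised height $h_2(\Ci)$ of \cite{Ph3} and the canonical height $h(\Ci)$ of \cite{Ph1} all refer to the Segre embedding $E^N\subset\PP_2^N\subset\PP_{3^N-1}$. Finally, set
\[\kappa_n=\min\bigl(3n^2|D|^{1/2},\ 10^3n^5\bigr).\]

\begin{thm}\label{main}
Let $\Ci\subset E^N$ be a curve of genus at least $2$, and write $t=t_\Ci$ and $d=\deg\Ci$. If $P\in\Ci$ has rank $r<\max(r_\Ci-t,t)$, then $r<t$ and
\[\hh(P)\le (N-t+1)\,\kappa_t^{\frac t{t-r}}\Bigl(h_2(\Ci)\,d^{\frac r{t-r}}+(t+1)C(E)\,d^{\frac t{t-r}}\Bigr)+\frac{h(\Ci)}{d}.\]
If $\Ci$ is transverse, then $t=N$ and the last term can be omitted.
\end{thm}

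\begin{cor}[{Viada \cite[Theorem 1.3]{Via}}]\label{viada}
In the same situation, put
\begin{gather*}
c_1=\bigl(2^{8t^2}3^{2t^2}t^{9t^2}\bigr)^{\frac1{t-r}},\qquad c_2=c_1\bigl(3^t+t^2C(E)\bigr),\\
\mathcal B=|D_K|^{\frac{2t+tr+4r}{2(t-r)}}\Bigl(c_1h_2(\Ci)\,d^{\frac r{t-r}}+c_2\,d^{\frac t{t-r}}\Bigr)+t^2C(E).
\end{gather*}
Then $\hh(P)\le(N-r)\mathcal B+h(\Ci)/d$. If $\Ci$ is transverse, then $\hh(P)\le\mathcal B$.
\end{cor}

Indeed, the assumption on the genus gives $t\ge2$. So $\kappa_t\le10^3t^5\le 2^{8t}t^{9t}$ and $t+1\le t^2$, while $N-t+1\le N-r$. As in \cite{Via}, one obtains a bound for the height on $\Ci(k)$ whenever $E(k)$ generates an $\Oo$-module of rank less than $\max(r_\Ci-t_\Ci,t_\Ci)$.

The proof rests on Lemma \ref{key}, which bounds the height of a zero of a rational function on a curve by the heights of the values of that function at small points. We apply it to $Q\mapsto1/x(\phi(Q)-\phi(P))$, where $\phi\in\Oo^N$ is a shortest vector for one explicit quadratic form. A coordinate projection then gives the general case. This replaces the Arithmetic B\'ezout Theorem, the estimates for the degree and height of translates, the orthogonal complements, the almost orthogonal bases and the successive minima of \cite{Via}.

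This argument occupies Sections \ref{zero} and \ref{proof}, and proves Theorem \ref{main} with the first entry of the minimum $\kappa_t$. It already gives Corollary \ref{viada} when $E$ has no CM or $f\le10^{11}$, because then $3t^2f\le2^{8t}3^{2t}t^{9t}$. It therefore covers everything that the proof in \cite{Via} covers, since that proof is written for the orders listed in \cite[\S2.6]{Via}, which have $f\le2$. The \emph{statement} in \cite{Via} has no restriction on $f$, whereas the constants of \cite{VV}, where all orders are treated, contain a factor $f^N$. To obtain the statement for every order we add Section \ref{large}, where the same lemma is applied to a different function.

Some of the ideas are borrowed. Choosing a short $\phi$ with $\hh(\phi(P))$ small is the idea behind the works cited above, and \cite{VV} uses Minkowski's first theorem for it. The projection is a shortened form of those in \cite{CVV2,Via}. Lemma \ref{key} is of the kind one gets by combining the Arithmetic B\'ezout Theorem with Zhang's inequality; we prove it directly from the absolute Siegel Lemma, which Habegger \cite{Hab17} has also used to compare two heights on a curve. In Section \ref{large}, differentiating through the addition formula is the Baker--Coates--Anderson device of transcendence theory. Following a multiplicity along sums of points is modelled on zero estimates \cite{Ph86} and on Nakamaye's work on Seshadri constants \cite{Nak}.

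\section{Preliminaries}

\subsection{Heights of points}
The height $h_2$ of a projective point is defined like $h_W$, with the euclidean norm at the infinite places, so that $h_W\le h_2$. The height of a polynomial or of a linear form is that of its vector of coefficients. For a non-zero polynomial $F$ in one variable, with roots $\xi_i$ repeated according to multiplicity, Gauss's lemma and Landau's inequality \cite[\S1.6]{BG} give
\begin{equation}\label{roots}
\textstyle\sum_i h_W(\xi_i)\le h_2(F).
\end{equation}

On $E\subset\PP_2$ we have $\hh(R)=\lim 4^{-n}h_W(2^nR)$. On $E^N$ each of $h_W,h_2,\hh$ is the sum of its values on the coordinates. Silverman's bound \cite[Theorem 1.1]{Sil}, whose canonical height is $\hh/3$, implies
\[\bigl|\hh(R)-\tfrac32h_W(x(R))\bigr|\le\tfrac14h_W(\Delta)+\tfrac38h_W(j)+3.21 .\]
Comparing $\max(1,|x|,|y|)^2$ with $\max(1,|x|)^3$ at each place, by means of the equation of $E$, gives $|h_W(R)-\frac32h_W(x(R))|\le\frac12(h_W(A)+h_W(B)+\log3)$. Hence, for $R\in E\setminus\{0\}$,
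\begin{equation}\label{compare}
\bigl|\hh(R)-\tfrac32h_W(x(R))\bigr|\le C(E),\qquad \bigl|\hh(R)-h_W(R)\bigr|\le C(E).
\end{equation}

\subsection{The Zhang Inequality}
The essential minimum $\hat\mu(\Ci)$ is the infimum of the numbers $\mu$ such that $\hh\le\mu$ at infinitely many points of $\Ci$. Define $\mu_2(\Ci)$ in the same way with $h_2$. We need one half of Zhang's inequality (\cite[Theorem 5.2]{Zh1}, \cite[Theorem 1.10]{Zh2}):
\begin{equation}\label{zhang}
\mu_2(\Ci)\le\frac{h_2(\Ci)}{\deg\Ci},\qquad \hat\mu(\Ci)\le\frac{h(\Ci)}{\deg\Ci}.
\end{equation}

\subsection{The absolute Siegel Lemma}
\begin{lem}\label{siegel}
Consider linear forms in $n$ variables over $\Qb$, each of Weil height at most $H$, which span a space of dimension at most $n/2$. They have a common non-trivial zero $\xi$ with $h_2(\xi)\le H+\log n$.
\end{lem}
This is the usual form of Zhang's inequality for linear spaces (compare \cite[\S2]{Hab17}). By \cite[Lemme 4.7]{DP}, for every $\epsilon>0$, a subspace $V\subset\Qb^n$ of dimension $\ell\ge1$ contains $\xi\ne0$ with $h_2(\xi)\le h(V)/\ell+\frac12\log\ell+\epsilon$. Here $h(V)$ is the height $h_2$ of the Pl\"ucker vector of $V$. For the common kernel we may assume $n/2\le\ell<n$, and Hadamard's inequality gives $h(V)\le(n-\ell)(H+\frac12\log n)$.

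\subsection{Morphisms to $E$}
We embed $\Oo$ in $\C$ by its action on the invariant differential. A vector $\phi=(\phi_1,\dots,\phi_N)\in\Oo^N$, of euclidean norm $\|\phi\|$, defines the morphism $\phi(z)=\sum\phi_iz_i$ from $E^N$ to $E$. Up to finite index, an algebraic subgroup of codimension $c$ is the common kernel of $c$ independent such morphisms. So the rank of a point is the dimension of the $K$-span of its coordinates in $E(\Qb)\otimes\Q$.

Let $X$ be the normalisation of a curve $\Ci\subset E^N$. We use the same letter for a point of $X$ and its image in $\Ci$. If $d_i$ is the degree of the coordinate $z_i\colon X\to E$, then $\deg\Ci=3\sum d_i$. The height $\hh$ on $E$ and the degree on morphisms $X\to E$ are positive semidefinite quadratic forms, and $\alpha\in\Oo$ multiplies both by $|\alpha|^2$. The triangle and Cauchy--Schwarz inequalities therefore give
\begin{equation}\label{CS}
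\hh(\phi(z))\le\|\phi\|^2\,\hh(z),\qquad \deg(\phi|_X)\le\tfrac13\|\phi\|^2\deg\Ci .
\end{equation}
If $\Ci$ is transverse, every $\phi\neq0$ is non-constant on $X$.

\section{An estimate for the height of a zero}\label{zero}

\begin{lem}\label{key}
Let $u,v$ be non-constant rational functions, of degrees $a,b$, on a smooth projective curve $X$. Suppose that $h_W(u(Q))\le\alpha$ and $h_W(v(Q))\le\beta$ for all $Q$ in an infinite set $S$. If $v$ has a zero of order $k$ at $P$ and $u$ is regular at $P$, then
\[k\,h_W(u(P))\le4(b\alpha+a\beta).\]
\end{lem}
\begin{proof}
Suppose first that $u$ and $v$ generate the function field of $X$. Consider the $16ab$ functions $u^iv^l$ with $0\le i<4b$ and $0\le l<4a$. Their poles are bounded by one effective divisor of degree less than $8ab$, so they span a space of dimension at most $8ab$. Thus, for a polynomial $F(U,V)$ with these exponents, the linear conditions $F(u(Q),v(Q))=0$ with $Q\in S$ have rank at most $8ab$. Each has height at most $4(b\alpha+a\beta)$. Lemma \ref{siegel} gives a solution $F\ne0$ with
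\[h_2(F)\le4(b\alpha+a\beta)+\log(16ab).\]
Since $S$ is infinite, $F(u,v)=0$ on $X$. Dividing by a power of $V$, we may assume that $F(U,0)\ne0$.

For small complex $\epsilon\ne0$, the equation $v=\epsilon$ has $k$ solutions near $P$. As $(u,v)$ is injective outside a finite set, $u$ takes $k$ distinct values at them. These values are roots of $F(U,\epsilon)$ and tend to $u(P)$ as $\epsilon\to0$. So $u(P)$ is a root of $F(U,0)$ of multiplicity at least $k$, and \eqref{roots} gives $k\,h_W(u(P))\le h_2(F)$.

In general, let $e=[\Qb(X):\Qb(u,v)]\le a$. On the curve with function field $\Qb(u,v)$, the degrees are $a/e$ and $b/e$, and the order of the zero is at least $k/e$. Applying the first case and multiplying by $e$, we get
\[k\,h_W(u(P))\le4(b\alpha+a\beta)+a\log(16ab).\]
To remove the last term, apply this to $u^n$ and $v^n$, divide by $n^2$ and let $n\to\infty$.
\end{proof}

For a transverse curve $\Ci\subset E^N$, with normalisation $X$, we fix a real number $\mu>\hat\mu(\Ci)$ and put
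\begin{equation}\label{notation}
d=\deg\Ci,\qquad M=\mu+C(E),\qquad S=\{Q\in X:\hh(Q)\le\mu\}.
\end{equation}
The set $S$ is infinite, and $d\ge3N\ge6$.

\begin{propo}\label{point}
Let $v$ be a non-constant rational function on $X$, of degree at most $b$, with $h_W(v(Q))\le\beta$ for all but finitely many $Q\in S$. If $v$ vanishes at $P$ to order at least $k>0$, then
\[\hh(P)\le\frac4k\,(NbM+d\beta)+NC(E).\]
\end{propo}
\begin{proof}
Apply Lemma \ref{key} with $u=x(z_i)$, which has degree $2d_i$. By \eqref{compare} we can take $\alpha=\frac23M$. Using \eqref{compare} again we obtain $\hh(P_i)\le\frac4k(bM+3d_i\beta)+C(E)$. This holds trivially if $u$ has a pole at $P$, for then $P_i=0$. Now sum over $i$.
\end{proof}

\section{The proof of the main theorem}\label{proof}

\subsection{Transverse curves}
\begin{thm}\label{transverse}
Let $\Ci$ be transverse in $E^N$, and let $P\in\Ci$ have rank at most $r<N$. Then
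\begin{equation}\label{bound}
\hh(P)\le(\kappa\deg\Ci)^{\frac N{N-r}}\bigl(\hat\mu(\Ci)+C(E)\bigr)
\end{equation}
with $\kappa=3N^2|D|^{1/2}$.
\end{thm}
\begin{proof}
With the notation \eqref{notation}, consider on $\Oo^N$ the quadratic form
\[\Theta(\phi)=M\|\phi\|^2+\hh(\phi(P)).\]
For $\phi\ne0$, the function $v(Q)=1/x(\phi(Q)-\phi(P))$ is non-constant on $X$ and vanishes at $P$ to order at least $2$. By \eqref{CS} its degree is at most $\frac23d\|\phi\|^2$. By \eqref{compare} and \eqref{CS}, for all but finitely many $Q\in S$,
\[h_W(v(Q))\le\tfrac23\bigl(2\mu\|\phi\|^2+2\hh(\phi(P))+C(E)\bigr)\le\tfrac43\Theta(\phi).\]
Proposition \ref{point} gives $\hh(P)\le\frac43(N+2)d\,\Theta(\phi)+NC(E)$. Since $C(E)\le M\le\Theta(\phi)$, $N\ge2$ and $d\ge6$, it follows that
\begin{equation}\label{lower}
M+\hh(P)\le3Nd\,\Theta(\phi)\qquad\text{for every }\phi\in\Oo^N\setminus\{0\}.
\end{equation}

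We now choose $\phi$. Let $g=[K:\Q]\in\{1,2\}$, so that $\Oo^N$ is a lattice of dimension $n=gN$. Its covolume for $\|\cdot\|$ is $(|D|^{1/2}/g)^N$. The form $\hh(\phi(P))$ is at most $\hh(P)\|\phi\|^2$, and it vanishes on a sublattice of dimension $g(N-r)$. So, with respect to $\|\cdot\|^2$, the form $\Theta$ has $g(N-r)$ eigenvalues equal to $M$, and the other $gr$ lie between $M$ and $M+\hh(P)$. By Minkowski's first theorem, applied to a cube, a euclidean lattice of dimension $n$ and covolume $V$ has a non-zero vector of squared length at most $nV^{2/n}$. Hence some $\phi\ne0$ satisfies
\[\Theta(\phi)\le N|D|^{1/2}M^{1-\frac rN}\bigl(M+\hh(P)\bigr)^{\frac rN}.\]
With \eqref{lower}, this gives $M+\hh(P)\le(\kappa d)^{\frac N{N-r}}M$. Let $\mu$ tend to $\hat\mu(\Ci)$.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be the abelian subvariety generated by $\Ci-\Ci$. Its dimension is $t$, and $t\ge2$ because of the genus. If $G$ is an algebraic subgroup of dimension $r$ containing $P$, then $\Ci\subset P+H\subset G+H$. So $r\ge r_\Ci-t$, and the hypothesis forces $r<t$.

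The restrictions of the coordinates $z_i$ span $\mathrm{Hom}(H,E)\otimes\Q$, which has dimension $t$ over $K$. The restriction of $z_i$ is zero exactly when $z_i$ is constant on $\Ci$. Among the non-constant coordinates take one with $\hh(P_i)$ maximal, and complete it to a basis with $t-1$ other coordinates. The corresponding projection $\pi\colon E^N\to E^t$ is an isogeny on $H$. So $\Ci'=\pi(\Ci)$ is transverse in $E^t$, its degree is at most $d$, and $\pi(P)$ has rank at most $r$.

By \eqref{compare} we have $\hh(\pi(Q))\le h_2(Q)+tC(E)$ for $Q\in\Ci$. Hence $\hat\mu(\Ci')\le h_2(\Ci)/d+tC(E)$ by \eqref{zhang}, and \eqref{bound} for $\Ci'$ gives
\[\hh(\pi(P))\le(\kappa d)^{\frac t{t-r}}\Bigl(\frac{h_2(\Ci)}d+(t+1)C(E)\Bigr).\]
Here $\kappa=3t^2|D|^{1/2}$. By Theorem \ref{free} below we may also take $\kappa=10^3t^5$.

At most $N-t$ non-constant coordinates were omitted, and each contributes at most $\hh(\pi(P))$ to $\hh(P)$. The constant coordinates contribute the same amount to the height of every point of $\Ci$, hence at most $\hat\mu(\Ci)\le h(\Ci)/d$ in total. There are none if $\Ci$ is transverse. The theorem follows.
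\end{proof}

\section{Orders of large conductor}\label{large}

The discriminant entered only as the covolume of $\Oo$. To avoid it we replace $1/x(\phi(Q)-\phi(P))$ by a function with a zero of high order at $P$.

\begin{thm}\label{free}
Theorem \ref{transverse} also holds with $\kappa=10^3N^5$.
\end{thm}

We may assume that $E$ has CM and, as the bound increases with $r$, that $P$ has rank exactly $r\ge1$. We keep the notation \eqref{notation}. The discriminant will appear only through $\log|D|$. By \cite[Proposition 4.3]{BHK} we have $h_W(j)\ge\frac3{\sqrt5}\log|D|-9.79$, and so
\begin{equation}\label{logD}
\log|D|\le C(E)+4\le2C(E).
\end{equation}
The parameters are
\[s=\bigl\lceil(40N^5d)^{\frac N{N-r}}\bigr\rceil,\qquad T=s^{\frac rN},\qquad q=2s|D|,\qquad m=\Bigl\lfloor\frac{q^2s}{4T}\Bigr\rfloor .\]
Note that $m\ge q^2s/(5T)\ge8N^5dq^2$.

\subsection{The monomials}
Fix a basis of the $K$-span of the $P_i$. Renumber the coordinates so that, among all choices of $r$ of them, $P_1,\dots,P_r$ have the determinant of largest absolute value. By Cramer's rule, for $l>r$ we have $P_l=\sum_{i\le r}c_{li}P_i$ in $E(\Qb)\otimes\Q$, with $c_{li}\in K$ and $|c_{li}|\le1$. Choose $a_{li}\in\Oo$ with $|a_{li}-qc_{li}|^2\le|D|$, and put
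\[\psi_l(z)=qz_l-\sum_{i\le r}a_{li}z_i .\]
The coefficients of $\psi_l$ have absolute value at most $\frac32q$. Also $\hh(\psi_l(P))\le r|D|\hh(P)$ by \eqref{CS}, which extends to coefficients in $K$ by homogeneity.

In the rest of the proof $\phi$ runs over the $2N-r$ morphisms $z_1,\dots,z_N,\psi_{r+1},\dots,\psi_N$. We give the $z_i$ the weight $n_\phi=q^2/2$ and the $\psi_l$ the weight $n_\phi=s$. Then $\sum n_\phi\le Nq^2\le m$, and
\begin{equation}\label{weights}
\begin{split}
\sum n_\phi\|\phi\|^2&\le\tfrac94N^2sq^2\le12N^2Tm,\\
\sum n_\phi\hh(\phi(P))&\le\tfrac14N^2q^2\,\hh(P)\le\frac{m\,\hh(P)}{32N^3d}.
\end{split}
\end{equation}
Consider the functions $F_e(z)=\prod_\phi x(\phi(z))^{e_\phi}$ on $E^N$, with $0\le e_\phi<n_\phi$. Their number is $\nu=(q^2/2)^Ns^{N-r}=(q^2s/2T)^N$. Thus $\nu\ge2m^N$ and $\log\nu\le N\log(3m)\le m$.

The $F_e$ are linearly independent. To see this, fix $w\in E$ and suppose that $\sum_kp_k(x(R))\,x(qR-w)^k=0$ identically in $R\in E$, where the $p_k$ are polynomials of degree less than $q^2/2$, not all zero. For the last non-zero $p_k$, the function $p_k(x(R))$ must vanish at every $R\neq0$ with $qR=w$. There are at least $q^2-1$ such points, but the function has at most $q^2-2$ zeros, a contradiction. So, for any fixed $z_1,\dots,z_r$, the monomials in the $x(z_l)$ and $x(\psi_l(z))$ with $l>r$ are independent functions of $z_{r+1},\dots,z_N$. In a relation among the $F_e$ their coefficients, which are polynomials in $x(z_1),\dots,x(z_r)$, must then vanish identically.

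\subsection{Estimates for the derivatives}
Let $\partial_i$ be the invariant derivation on the $i$-th factor of $E^N$ which sends $x$ to $2y$ and $y$ to $3x^2+A$. Fix a torsion point $\zeta\in E^N$ with all $\phi(\zeta)\ne0$. Let $\Omega\subset E^N$ be the dense open set where $\phi(z)\ne0,\pm\phi(\zeta)$ for all $\phi$. For a multi-index $\lambda$ and $z\in\Omega$, define
\[F_{e,\lambda}(z)=\partial_{z'}^\lambda\Bigl(F_e(z+z')\prod_\phi\bigl(x(\phi(z))-x(\phi(z'))\bigr)^{2n_\phi}\Bigr)\Big|_{z'=\zeta}.\]

\begin{lem}\label{derivatives}
Let $|\lambda|<m$. Each $F_{e,\lambda}$ is a polynomial of degree at most $2n_\phi$ in each pair $x(\phi(z)),y(\phi(z))$. For $z\in\Omega$, the projective point with coordinates $1$ and $(F_{e,\lambda}(z))_e$ has Weil height at most
\[2\sum n_\phi\hh(\phi(z))+14NTm\,C(E).\]
\end{lem}
\begin{proof}
For points $R=(x,y)$ and $R'=(x',y')$ of $E$, the addition formula reads
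\[(x-x')^2\,x(R+R')=(xx'+A)(x+x')+2B-2yy'.\]
The function we differentiate is thus a product of $n_\phi$ factors for each $\phi$, each equal to this right-hand side or to $(x-x')^2$, taken at $R=\phi(z)$ and $R'=\phi(z')$. Each factor has degree at most $2$ in $x,y$, degree at most $2$ in $A,B,x',y'$, and length at most $8$. (The length is the sum of the absolute values of the coefficients.)

On the primed variables $\partial_i$ acts as
\[\sum_\phi\phi_i\Bigl(2y'_\phi\frac{\partial}{\partial x'_\phi}+(3x_\phi'^2+A)\frac{\partial}{\partial y'_\phi}\Bigr).\]
It raises the total degree in $A,B$ and the primed variables by at most $1$, so this degree never exceeds $3m$. It multiplies the length by at most $4\cdot3m\cdot\frac32q=18mq$. We end with polynomials over $\Oo$ of length at most $(144mq)^m$. The height in question is therefore at most
\[2\sum n_\phi h_W(\phi(z))+3m\Bigl(h_W(A)+h_W(B)+\sum h_W(\phi(\zeta))\Bigr)+m\log(144mq).\]
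By \eqref{compare}, the first two terms add up to at most $2\sum n_\phi\hh(\phi(z))+(6N+5)mC(E)$. By \eqref{logD}, we have $\log(144mq)\le\log(288s^4|D|^3)\le6+4NT+6C(E)$. Since $N\ge2$ and $C(E)\ge4$, the lemma follows.
\end{proof}

\subsection{The proof of Theorem \ref{free}}
For a combination $F=\sum\xi_eF_e$, put $G_\lambda=\sum\xi_eF_{e,\lambda}$. The product in the definition of $F_{e,\lambda}$ is regular and non-zero at $(z,\zeta)$ for $z\in\Omega$. By Leibniz's rule, $F$ vanishes to order at least $n$ at $z+\zeta$ if and only if $G_\lambda(z)=0$ for all $|\lambda|<n$. In that case each $G_\lambda$ vanishes at $z$ to order at least $n-|\lambda|$.

Fix a torsion point $w_0\in\Omega$. There are at most $m^N\le\nu/2$ equations $G_\lambda(w_0)=0$ with $|\lambda|<m$. By Lemmas \ref{siegel} and \ref{derivatives} they have a solution $\xi\ne0$ with
\[h_W(\xi)\le14NTm\,C(E)+m,\]
which we scale so that one entry is $1$. Then $F\ne0$, and $F$ vanishes to order at least $m$ at $w_0+\zeta$.

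The sum map $\Ci^N\to E^N$ is surjective. Indeed, if $Y\subset E^N$ is an irreducible subvariety with $\dim(Y+\Ci)=\dim Y$, then $\Ci-\Ci$ stabilises $Y$, and so $Y=E^N$ by transversality. We can therefore choose $Q_1,\dots,Q_N\in S$ such that the points
\[w_k=w_0+(Q_1-P)+\dots+(Q_k-P)\qquad(1\le k\le N)\]
lie in $\Omega$ and $F(w_N+\zeta)\ne0$. In fact each condition holds on a non-empty open subset of $X^N$ (for $w_k\in\Omega$, consider $(P,\dots,P)$), and $S^N$ is dense in $X^N$.

Let $m_k$ be the minimum of $m$ and the order of $F$ at $w_k+\zeta$. Since $m_0=m$ and $m_N=0$, some $k$ satisfies $m_{k-1}-m_k\ge m/N$. Then $m_k<m$, so there is $\lambda$ with $|\lambda|=m_k$ and $G_\lambda(w_k)\ne0$. The rational function
\[v(Q)=G_\lambda(w_{k-1}+Q-P)\]
on $X$ is non-zero at $Q_k$, and it vanishes at $P$ to order at least $m/N$.

The functions $x$ and $y$ have poles of order at most $3$ at the origin. So Lemma \ref{derivatives}, \eqref{CS} and \eqref{weights} give
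\[\deg v\le\sum6n_\phi\deg(\phi|_X)\le24N^2Tmd .\]
For $Q\in S$ and $z=w_{k-1}+Q-P$ we have $\hh(\phi(z))\le2N^2\bigl(\mu\|\phi\|^2+\hh(\phi(P))\bigr)$. Hence, for all but finitely many $Q\in S$,
\begin{align*}
h_W(v(Q))&\le2\sum n_\phi\hh(\phi(z))+14NTm\,C(E)+h_W(\xi)+\log\nu\\
&\le48N^4Tm\mu+\frac{m\,\hh(P)}{8Nd}+29NTm\,C(E)\ \le\ 48N^4TmM+\frac{m\,\hh(P)}{8Nd}.
\end{align*}
Proposition \ref{point}, with the order $m/N$, now gives
\[\hh(P)\le(96N^4+192N^5)TdM+\tfrac12\hh(P)+NC(E)\le241N^5TdM+\tfrac12\hh(P).\]
Since $T\le2(40N^5d)^{\frac r{N-r}}$, we conclude that $\hh(P)\le(10^3N^5d)^{\frac N{N-r}}M$. Let $\mu$ tend to $\hat\mu(\Ci)$. \qed

\end{document}
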